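\documentclass[11pt]{article}

\usepackage{amssymb}

\makeatletter\@addtoreset{equation}{section}\makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\eop{\nopagebreak\mbox{\ }\hfill\rule{2mm}{2mm}\medskip}
\def\T{{\mathbb T}}
\def\Ad{{\rm Ad}\,}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{\bf The dual action and conjugacy of masas in the hyperfinite
factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The crossed product by a free ergodic measure-preserving action $T$
of a countable abelian group contains a Cartan subalgebra $C_T$ and a
masa $S_T$ generated by the group. By a theorem of Neshveyev and
St{\o}rmer, a weakly mixing action can be recovered from $S_T$ and the
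inner conjugacy class of $C_T$. We give a short proof of this theorem
and of the accompanying description of automorphisms. We apply the
dual action to a unitary conjugating two Cartan subalgebras, and then
twice freeze one variable in a function of two variables. Orbit
cocycles, full groups and cohomology do not appear, and weak mixing is
used only as the absence of non-constant eigenfunctions.
\end{abstract}

\section{Introduction}

A free ergodic action $T$ of a countable abelian group $G$, preserving
the measure of a Lebesgue space $(X,\mu)$, gives rise to a factor
$R_T=L^\infty(X,\mu)\rtimes G$ and to two maximal abelian subalgebras
(masas) of it: the algebra $C_T$ of functions on $X$ and the group
algebra $S_T$. Neshveyev and St{\o}rmer~\cite{NS} conjectured that a
weakly mixing action is determined by the inclusion $S_T\subset R_T$.
Their main theorem says that it is determined by this inclusion
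together with the inner conjugacy class of $C_T$. The aim of this note
is to prove that theorem by elementary means.

The original proof analyses a unitary implementing an automorphism on
$L^2(R_T)$. It relies on a lemma about full groups and on Moore's
results on measurable cohomology. Conjugacy criteria of the same kind
for non-abelian groups were later obtained by
Popa~\cite[Theorem~5.2]{Popa}, Vaes~\cite{Vaes}, Ioana~\cite{Ioana},
Ioana, Popa and Vaes~\cite[Section~6]{IPV}, and, for icc groups,
Chifan and Das~\cite{CD}. The simplest earlier argument known to us is
that of~\cite{Vaes,IPV}, which goes through the cocycle of the orbit
equivalence produced by the inner conjugacy. For abelian groups the
dual action makes it possible to bypass this cocycle.

In Section~\ref{s2} we write the elements of $R_T$ as functions on
$\hat G\times X$ and recall why the pair $(S_T,C_T)$ determines the
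action.

Section~\ref{s3} contains the theorem and its proof. Suppose two
actions have the same crossed product and the same group algebra $S$,
while their Cartan subalgebras are related by $C_1=uC_2u^*$. Let
$\sigma$ be the dual action for the second of them. We show that
$\sigma_\chi(u)=s_\chi ub_\chi$ with $s_\chi\in S$ and $b_\chi\in
C_2$. It follows that if $u$ is regarded as a function on $\hat
G_2\times X_2$ and the second variable is frozen, the result is a
unitary $w\in S$ with $C_1=wC_2w^*$. No result of the papers cited
above is used. At the end we compare this argument with the earlier
ones.

\bigskip

\section{Crossed products and the dual action} \label{s2}

All measure spaces are Lebesgue probability spaces, and identities
between functions are meant almost everywhere. All actions are
measure-preserving. An action is weakly mixing if every eigenfunction
in $L^2$ is constant. In particular, such an action is ergodic.

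Let $T$ be a free ergodic action of a countable abelian group $G$ on
$(X,\mu)$. The algebra $R_T$ is generated by $C_T=L^\infty(X,\mu)$ and
by unitaries $v_g$, $g\in G$, with $v_g^*fv_g=f\circ T_g$. As is
standard, it is a finite factor in which $C_T$ is maximal abelian. Let
$\tau$ be its trace and $E\colon R_T\to C_T$ the trace-preserving
conditional expectation. The algebra $S_T$ generated by the $v_g$ is
identified with $L^\infty(\hat G)$ by $v_g(\ell)=\<\ell,g\>$, where
$\hat G$ carries its Haar measure. We have $E(s)=\tau(s)1$ for $s\in
S_T$. The dual action $\sigma$ of $\hat G$ on $R_T$ fixes $C_T$
pointwise and is given on the generators by
$\sigma_\chi(v_g)=\<\chi,g\>v_g$. Thus it preserves $S_T$, and
$\sigma_\chi(s)(\ell)=s(\chi\ell)$.

For $s,s'\in S_T$ and $f,f'\in C_T$ we have
$\tau((s'f')^*sf)=\tau(s'^*s)\tau(f'^*f)$. Hence the map sending $sf$
to the function $s(\ell)f(t)$ extends to a unitary
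$$
L^2(R_T)\to L^2(\hat G\times X),\qquad z\mapsto\tilde z.
$$
For $z\in R_T$, $s\in S_T$ and $f\in C_T$ it satisfies
\begin{eqnarray}
(szf)^\sim(\ell,t)&=&s(\ell)f(t)\tilde z(\ell,t), \label{e1}\\
(v_g^*zv_g)^\sim(\ell,t)&=&\tilde z(\ell,T_gt), \label{e2}\\
\sigma_\chi(z)^\sim(\ell,t)&=&\tilde z(\chi\ell,t). \label{e3}
\end{eqnarray}
Indeed, these formulas are clear when $z$ is a product $s'f'$, and
such products span a dense subspace of $L^2(R_T)$. If $\tilde z$
depends on $\ell$ only, then $z$ is in the $L^2$-closure of $S_T$, so
it equals its conditional expectation onto $S_T$ and belongs to $S_T$.
Likewise $z\in C_T$ if $\tilde z$ depends on $t$ only.

The compact metrizable group $\hat G$ has a countable dense subgroup
$\Gamma$. The translation action of $\Gamma$ on $\hat G$ is ergodic,
as one sees from Fourier coefficients. So by~(\ref{e3}),
\begin{equation} \label{e4}
C_T=\{z\in R_T\ |\ \sigma_\chi(z)=z\ \hbox{for all}\ \chi\in\Gamma\}.
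\end{equation}

\medskip

Now let $T^{(i)}$, $i=1,2$, be free ergodic actions of countable
abelian groups $G_i$ on $(X_i,\mu_i)$. We write $R_i$, $C_i$, $S_i$
for the corresponding algebras. By a {\it conjugacy} from $T^{(1)}$ to
$T^{(2)}$ we mean an isomorphism
$\phi\colon(X_1,\mu_1)\to(X_2,\mu_2)$ for which there is a group
isomorphism $\beta\colon G_2\to G_1$ with
$$
T^{(2)}_g=\phi\,T^{(1)}_{\beta(g)}\,\phi^{-1}\ \ \hbox{for all}\ g\in G_2.
$$
It induces an isomorphism $\alpha_\phi\colon R_1\to R_2$, given by
$f\mapsto f\circ\phi^{-1}$ and $v_{\beta(g)}\mapsto v_g$. The next
fact is \cite[Proposition~2.2]{NS}, and we include the short proof.

\begin{proposition} \label{pair}
Every isomorphism $\gamma\colon R_1\to R_2$ with $\gamma(S_1)=S_2$ and
$\gamma(C_1)=C_2$ has the form $\sigma_\chi\circ\alpha_\phi$, where
$\chi\in\hat G_2$ and $\phi$ is a conjugacy from $T^{(1)}$ to
$T^{(2)}$.
\end{proposition}

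\noindent{\it Proof.} Let $v\in S_T$ be a unitary normalizing $C_T$,
where $T$ is either of the two actions. Choose $g$ such that
$y=v_g^*v$ has non-zero trace. Applying $E$ to the identity
$yf=(yfy^*)y$, $f\in C_T$, we get $f=yfy^*$. Hence $y\in C_T$, and
$y=E(y)$ is a scalar. So the unitaries of $S_T$ normalizing $C_T$ form
the group $\{cv_g\ |\ c\in\T,\ g\in G\}$.

Since $\gamma$ matches these two groups,
$\gamma(v_{\beta(g)})=\<\chi,g\>v_g$ for an isomorphism $\beta\colon
G_2\to G_1$ and a character $\chi$. Since $\gamma$ preserves the
trace, it acts on $C_1$ by $f\mapsto f\circ\phi^{-1}$ for an
isomorphism $\phi$ of measure spaces. Applying $\gamma$ to the
relation $v_{\beta(g)}^*fv_{\beta(g)}=f\circ T^{(1)}_{\beta(g)}$ shows
that $\phi$ is a conjugacy.
\eop

\bigskip

\section{The conjugacy theorem} \label{s3}

The following statement contains the main theorem
of~\cite[Theorem~4.1]{NS}.

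\begin{theorem} \label{main}
For $i=1,2$ let $T^{(i)}$ be a free ergodic measure-preserving action
of a countable abelian group $G_i$, and assume that $T^{(1)}$ is
weakly mixing. Let $\gamma\colon R_1\to R_2$ be an isomorphism such
that $\gamma(S_1)=S_2$ and $\gamma(C_1)=uC_2u^*$ for some unitary
$u\in R_2$. Then there is a conjugacy $\phi$ from $T^{(1)}$ to
$T^{(2)}$. Moreover, it can be chosen so that
$$
\gamma=\Ad w\circ\sigma_\chi\circ\alpha_\phi
$$
for some unitary $w\in S_2$ and some $\chi\in\hat G_2$.
\end{theorem}

Conversely, an isomorphism of this form takes $S_1$ to $S_2$ and $C_1$
to $wC_2w^*$. So the case of two equal actions gives
\cite[Theorem~4.2]{NS}.

\begin{corollary}
Let $T$ be a free weakly mixing action of a countable abelian group
$G$. An automorphism of $R_T$ preserves both $S_T$ and the inner
conjugacy class of $C_T$ if and only if it equals $\Ad
w\circ\sigma_\chi\circ\alpha_\phi$ for a unitary $w\in S_T$, a
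character $\chi\in\hat G$ and a conjugacy $\phi$ from $T$ to itself.
\eop
\end{corollary}

To prove the theorem it suffices to find a unitary $w\in S_2$ with
$\gamma(C_1)=wC_2w^*$, since Proposition~\ref{pair} then applies to
$\Ad w^*\circ\gamma$. We identify $R_1$ with $R_2$ by means of
$\gamma$, so that
$$
S_1=S_2=S,\qquad C_1=uC_2u^*.
$$
From now on $\sigma$ is the dual action of $\hat G_2$, while $v_g$,
$g\in G_1$, are the canonical unitaries of the first action.

We begin with a device familiar from the study of cocycles over
ergodic actions (compare~\cite{MS}). It will be used twice, once in
each variable.

\begin{lemma} \label{slice}
Let a countable group $K$ act ergodically on a measure space $Y$, let
$Z$ be another measure space, and let $F\in L^2(Y\times Z)$ be
non-zero. Assume that for every $k\in K$ there are unitaries $p_k\in
L^\infty(Y)$ and $q_k\in L^\infty(Z)$ with
$$
F(ky,z)=p_k(y)q_k(z)F(y,z).
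$$
Then there are a unitary $f\in L^\infty(Y)$ and numbers
$\lambda_k\in\T$ such that $f(ky)=\lambda_kp_k(y)f(y)$ for all $k\in
K$.
\end{lemma}

\noindent{\it Proof.} By Fubini's theorem we can fix $z$ so that
$f=F(\cdot,z)$ is a non-zero element of $L^2(Y)$, all the numbers
$\lambda_k=q_k(z)$ lie in $\T$, and the countably many identities
above hold for almost all $y$. Then $|f|$ is invariant, hence a
non-zero constant, and we divide $f$ by this constant.
\eop

\begin{lemma} \label{first}
For every $\chi\in\hat G_2$ there are unitaries $s_\chi\in S$ and
$b_\chi\in C_2$ such that $\sigma_\chi(u)=s_\chi ub_\chi$.
\end{lemma}

\noindent{\it Proof.} Put $x=\sigma_\chi(u)u^*$. For $f\in C_1$ the
element $u^*fu\in C_2$ is fixed by $\sigma_\chi$, which means that
$\sigma_\chi(f)=xfx^*$. Therefore, for $g\in G_1$, the unitaries
$xv_g$ and $\sigma_\chi(v_g)x$ both implement the map
$f\mapsto\sigma_\chi(v_gfv_g^*)$ on $C_1$. As $C_1$ is maximal
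abelian, $xv_g=\sigma_\chi(v_g)xc_g$ for a unitary $c_g\in C_1$. Thus
$$
v_g^*xv_g=d_gxc_g,\ \ \hbox{where}\ \ d_g=v_g^*\sigma_\chi(v_g)\in S.
$$
Represent the elements of $R_1$ by functions on $\hat G_1\times X_1$.
By (\ref{e1}) and (\ref{e2}),
$$
\tilde x(\ell,T^{(1)}_gt)=d_g(\ell)c_g(t)\tilde x(\ell,t).
$$
Lemma~\ref{slice}, applied to the action of $G_1$ on $X_1$, gives a
unitary $a\in C_1$ with $a(T^{(1)}_gt)=\lambda_gc_g(t)a(t)$. Put
$s=xa^*$. Then $\tilde s(\ell,t)=\tilde x(\ell,t)\overline{a(t)}$, so
$c_g$ cancels:
$$
\tilde s(\ell,T^{(1)}_gt)=\overline{\lambda_g}\,d_g(\ell)\,\tilde s(\ell,t).
$$
Hence for almost every $\ell$ the function $\tilde s(\ell,\cdot)$ is
zero or an eigenfunction of $T^{(1)}$. By weak mixing it is constant,
and so $s\in S$. Since $\sigma_\chi(u)=xu=sau$, we can take $s_\chi=s$
and $b_\chi=u^*au$.
\eop

\begin{lemma} \label{second}
There is a unitary $w\in S$ such that $C_1=wC_2w^*$.
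\end{lemma}

\noindent{\it Proof.} This time represent the elements of $R_2$ by
functions on $\hat G_2\times X_2$. By Lemma~\ref{first}, (\ref{e1})
and (\ref{e3}),
$$
\tilde u(\chi\ell,t)=s_\chi(\ell)b_\chi(t)\tilde u(\ell,t).
$$
Apply Lemma~\ref{slice} to the translation action on $\hat G_2$ of a
countable dense subgroup $\Gamma$. We obtain a unitary $w\in S$ with
$\sigma_\chi(w)=\lambda_\chi s_\chi w$ for $\chi\in\Gamma$. Put
$n=w^*u$. Now $s_\chi$ cancels:
$$
\sigma_\chi(n)=\overline{\lambda_\chi}\,nb_\chi\ \ \hbox{for}\ \chi\in\Gamma.
$$
Since $b_\chi$ commutes with $C_2$, we get $\sigma_\chi(nfn^*)=nfn^*$
for all $f\in C_2$ and $\chi\in\Gamma$. By~(\ref{e4}), the algebra
$w^*C_1w=nC_2n^*$ is contained in $C_2$. Being maximal abelian, it
equals $C_2$.
\eop

This proves Theorem~\ref{main}.

\medskip\noindent
{\bf Remark.} The argument of~\cite{Vaes,IPV}, specialized to the
present setting, has the following steps.\footnote{This outline is a
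paraphrase from memory. The proof above does not depend on it.} One
describes the normalizer of $C_2$ in terms of the full group, so that
the unitaries $u^*v_gu$ yield an action of $G_1$ on $X_2$ and a
cocycle with values in $\T\times G_2$. One regards $u$ as a map
$X_2\to\ell^2(G_2)$ and removes the cocycle by passing to the metric
quotient of $\ell^2(G_2)$ by $\T\times G_2$. The resulting map is
equivariant for an isometric action, and it is constant because the
square of a weakly mixing action is ergodic. Finally one lifts the
constant back and checks that it gives a unitary with the required
properties.

None of these steps occurs above. Replacing $u$ by
$\sigma_\chi(u)u^*$ replaces the normalizing unitaries $u^*v_gu$ by
the elements $c_g$ of the Cartan subalgebra itself, and these are
scalar functions which Lemma~\ref{slice} divides out. The price is
commutativity: our proof does not give the non-abelian results
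of~\cite{Popa,Vaes,Ioana,IPV,CD}.

Some ingredients are taken from earlier work. The picture on $\hat
G\times X$ and the use of eigenfunctions come from~\cite{NS}. In
particular, the end of the proof of Lemma~\ref{first} is the argument
given in \cite[Theorem~2.1]{NS} for Nielsen's theorem~\cite{Nielsen}
that $S_T$ is singular. The construction of $c_g$ is the usual way of
describing an automorphism which fixes a Cartan subalgebra
pointwise~\cite{FM}. That the conjugating unitary can be chosen in the
group algebra is implicit in \cite[Theorem~4.2]{NS} and is the form in
which Popa states his criterion~\cite[Theorem~0.7]{Popa}. The new
point is to reach it through the identity $\sigma_\chi(u)=s_\chi
ub_\chi$.

\bigskip

\begin{thebibliography}{9}

\bibitem{CD}
I.~Chifan, S.~Das, {\it Rigidity results for von Neumann algebras
arising from mixing extensions of profinite actions of groups on
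probability spaces}, Math. Ann. {\bf 378} (2020), 907--950;
arXiv:1903.07143.

\bibitem{FM}
J.~Feldman, C.~C.~Moore, {\it Ergodic equivalence relations,
cohomology, and von Neumann algebras.~II}, Trans. Amer. Math. Soc.
{\bf 234} (1977), 325--359.

\bibitem{Ioana}
A.~Ioana, {\it W$^*$-superrigidity for Bernoulli actions of property
(T) groups}, J. Amer. Math. Soc. {\bf 24} (2011), 1175--1226;
arXiv:1002.4595.

\bibitem{IPV}
A.~Ioana, S.~Popa, S.~Vaes, {\it A class of superrigid group von
Neumann algebras}, Ann. of Math. {\bf 178} (2013), 231--286;
arXiv:1007.1412.

\bibitem{MS}
C.~C.~Moore, K.~Schmidt, {\it Coboundaries and homomorphisms for
non-singular actions and a problem of H.~Helson}, Proc. London Math.
Soc. {\bf 40} (1980), 443--475.

\bibitem{NS}
S.~Neshveyev, E.~St{\o}rmer, {\it Ergodic theory and maximal abelian
subalgebras of the hyperfinite factor}, J. Funct. Anal. {\bf 195}
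(2002), 239--261; arXiv:math/0112227.

\bibitem{Nielsen}
O.~A.~Nielsen, {\it Maximal abelian subalgebras of hyperfinite
factors.~II}, J. Funct. Anal. {\bf 6} (1970), 192--202.

\bibitem{Popa}
S.~Popa, {\it Strong rigidity of II$_1$ factors arising from malleable
actions of $w$-rigid groups,~II}, Invent. Math. {\bf 165} (2006),
409--451; arXiv:math/0407103.

\bibitem{Vaes}
S.~Vaes, {\it Rigidity results for Bernoulli actions and their von
Neumann algebras (after Sorin Popa)}, S\'eminaire Bourbaki, exp.~961,
Ast\'erisque {\bf 311} (2007), 237--294; arXiv:math/0603434.

\end{thebibliography}

\end{document}
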